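\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}

\title{Partial coverings by polynomial planks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial plank is the $\delta$-neighbourhood of the zero set of a real polynomial of degree $d$. We ask how much of Gaussian space, or of the sphere, such a set can cover.

We prove that its Gaussian measure never exceeds that of the ordinary plank $\{|x_1|<5d\delta\}$. This holds in every dimension, for every degree and radius, and without any smoothness assumption. It is optimal up to the factor $5$, and the analogous statement holds on the sphere.

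The main new case is that of large $d\delta$. Here volume bounds for tubes are vacuous, while the polynomial plank theorem of Glazyrin, Karasev and Polyanskii provides one uncovered point. We show that the uncovered set has measure at least $\exp(-O(d^2\delta^2))$, whatever the dimension. The proof relates the distance from a Gaussian vector to a set to the number of linearly independent low-degree polynomials vanishing to high order on that set.
\end{abstract}

\section{Introduction}

A plank is the region between two parallel hyperplanes. Bang's theorem \cite{Bang} says that planks which cover a convex body have total width at least the width of the body. Versions of it hold in normed spaces \cite{Ball91} and on the sphere \cite{JP}.

More recently, Ortega-Moreno \cite{OM} and Zhao \cite{Zhao} found proofs of spherical plank theorems that work by maximizing a product of linear forms. Glazyrin, Karasev and Polyanskii \cite{GKP} extended this method to arbitrary polynomials. For a nonzero real polynomial $P$ of degree $d$ on $\R^n$, with zero set $Z(P)$, consider the \emph{polynomial plank}
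\begin{equation}\label{eq:plank}
\{x\in\R^n:\ \dist(x,Z(P))<\delta\}.
\end{equation}
They showed that it contains no closed ball of radius $d\delta$. For the purpose of covering a ball completely, no hypersurface of degree $d$ does better than $d$ parallel hyperplanes.

Theorems of this kind produce an uncovered point. It is natural to ask for the size of the uncovered set. For ordinary planks this is the partial covering problem of Bezdek \cite{Bezdek}, who asked whether planks of a given total width cover the largest part of a ball when they form one central plank. Bakaev and Polyanskii \cite{BP} answered this in the affirmative. Integrating over concentric balls gives the same conclusion for Gaussian measure.

For polynomial planks, the volume has been studied extensively when $\delta$ is small \cite{Wongkew,BCL,Lotz,BL}, in large part because it governs the distribution of condition numbers. Kane \cite{Kane} determined the maximal Gaussian surface area of a polynomial threshold function, which corresponds to the limit $\delta\to0$. Like a union bound, these estimates grow at least linearly in $d\delta$. They give no information once $d\delta$ is large.

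In this article we solve the partial covering problem for polynomial planks up to an absolute factor in the width. For a standard Gaussian vector $G$ in $\R^n$ we prove that
\[
\PP\big(\dist(G,Z(P))\ge\delta\big)\ \ge\ \PP\big(|G_1|\ge 5d\delta\big)\qquad\text{for all }\delta>0,
\]
and we deduce the corresponding inequality on the sphere. Parallel hyperplanes show that $5$ cannot be replaced by a number below $1$. We do not determine the best constant.

The proof rests on an inequality for arbitrary closed sets (Section~\ref{sec:dim}), which turns a count of polynomials into a lower bound on a distance. For a hypersurface, the dimension $n$ cancels exactly from this count.

\subsection*{Notation}
We write $|x|$ and $\langle x,y\rangle$ for the Euclidean norm and inner product. Distances are Euclidean, and the distance to the empty set is infinite. The standard Gaussian measure on $\R^n$ is $\gamma$, and $G$ has law $\gamma$. For $t,u\ge0$ and integers $m\ge1$ we set
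\[
Q(t):=\PP(|G_1|\ge t),\qquad \pi_m(u):=e^{-u}\sum_{j\ge m}\frac{u^j}{j!}.
\]
Thus $\pi_m(u)$ is the probability that a Poisson variable of mean $u$ is at least $m$, and it increases with $u$. All polynomials have real coefficients, and $\mathcal P_\ell$ is the space of those of degree at most $\ell$ on $\R^n$. A polynomial \emph{vanishes to order $m$} at a point if all its partial derivatives of order less than $m$ vanish there. Finally, $(h_\alpha)_{\alpha\in\mathbb N_0^n}$ is the orthonormal basis of Hermite polynomials in $L^2(\gamma)$, and $|\alpha|=\sum_i\alpha_i$ is the degree of $h_\alpha$.

\section{Polynomial planks in Gaussian space}

We work with Gaussian measure and with the sphere, because no dimension-free comparison is possible in the solid unit ball. Indeed, for $P(x)=|x|^2-1$ and $\delta=1/n$, the set \eqref{eq:plank} covers a fraction at least $1-1/e$ of the ball. An ordinary plank of width $O(1/n)$ covers only a fraction $O(n^{-1/2})$.

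\subsection{A dimension-free covering bound}

Our main result allows the zero set to be singular, to be reducible, and to have components of any dimension.

\begin{theorem}\label{thm:main}
Let $n,d\ge1$ and let $P$ be a nonzero polynomial of degree at most $d$ on $\R^n$. Then for every $a\in\R^n$ and all $\sigma,\delta>0$,
\begin{equation}\label{eq:main}
\PP\big(\dist(a+\sigma G,Z(P))\ge\delta\big)\ \ge\ Q\Big(\frac{5d\delta}{\sigma}\Big).
\end{equation}
\end{theorem}

To see that this is of the right form, take
\[
P(x)=\prod_{j=1}^d\big(x_1-(2j-d-1)\delta\big).
\]
Up to a null set, \eqref{eq:plank} is then $\{|x_1|<d\delta\}$. Hence, for all $n$, $d$ and $\delta$,
\begin{equation}\label{eq:two}
Q(5d\delta)\ \le\ \inf_{0\ne P\in\mathcal P_d}\PP\big(\dist(G,Z(P))\ge\delta\big)\ \le\ Q(d\delta).
\end{equation}
In particular, the smallest possible uncovered measure is $\exp(-\Theta(d^2\delta^2))$ when $d\delta\ge1$.

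Since $a$ is arbitrary, \eqref{eq:main} also holds when $a$ is a random vector independent of $G$. Applied to a product, it has the following consequence. If $P_1,\dots,P_N$ are nonzero polynomials whose degrees sum to at most $d$, then with probability at least $Q(5d\delta/\sigma)$ no perturbation of $a+\sigma G$ of length less than $\delta$ changes the sign of any $P_i$.

Let us compare Theorem~\ref{thm:main} with earlier work. The bounds of \cite{BCL,Lotz,BL} on the covered fraction of a unit ball or sphere are of order $nd\delta$ for small $\delta$, and the constant in \cite{Wongkew} also depends on $n$. Kane's bound \cite{Kane} is dimension-free and sharp: the Gaussian surface area of $\{P\ge0\}$ is at most $d/\sqrt{2\pi}$. It concerns infinitesimal neighbourhoods. Even an extension of it to all $\delta$, with the same linear dependence, would be vacuous for $d\delta\ge\sqrt{\pi/2}$.

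For large $d\delta$, the closest result is the polynomial plank theorem \cite{GKP}. Applied with radius $2\delta$, it gives an uncovered ball of radius $\delta$ whose centre lies within $2d\delta$ of the origin. Such a ball has Gaussian measure at most $(e\delta^2/n)^{n/2}$, which tends to zero superexponentially in $n$. The theorem of \cite{BP} gives \eqref{eq:main} with constant $1$ when $Z(P)$ is a union of $d$ hyperplanes. For general polynomials and large $d\delta$, we know of no earlier lower bound on the uncovered measure that depends on $d\delta$ alone.

The Gaussian result transfers to the sphere. This gives a volumetric counterpart of the spherical theorem of \cite{GKP}.

\begin{theorem}\label{thm:sphere}
There is an absolute constant $C$ with the following property. Let $n\ge2$ and $d\ge1$, let $P\in\mathcal P_d$ not vanish identically on $S^{n-1}$, and let $U$ be uniformly distributed on $S^{n-1}$. Then for all $\delta>0$,
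\[
\PP\big(\dist(U,Z(P)\cap S^{n-1})\ge\delta\big)\ \ge\ \PP\big(|U_1|\ge Cd\delta\big).
\]
\end{theorem}

This is again optimal up to the value of $C$. For $d\delta\le\pi/2$, the $\delta$-neighbourhoods of $d$ parallels, spaced at angle $2\delta$ symmetrically about the equator, cover the zone $\{|x_1|<\sin(d\delta)\}$.

Our argument does not close the gap between the two sides of \eqref{eq:two}. We expect that parallel hyperplanes are exactly extremal.

\begin{conjecture}
Theorem~\ref{thm:main} holds with $1$ in place of $5$.
\end{conjecture}

\subsection{Distances and dimensions of polynomial spaces}\label{sec:dim}

For a set $V\subset\R^n$ and $m\ge1$, let $I_m(V)$ be the space of polynomials that vanish to order $m$ at every point of $V$. The next theorem says that if $I_m(V)$ has many elements of low degree, then a Gaussian vector cannot always be close to $V$.

\begin{theorem}\label{thm:hilbert}
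Let $V\subset\R^n$ be nonempty and closed, let $m\ge1$, and put $N_\ell:=\dim(I_m(V)\cap\mathcal P_\ell)$. Let $0<q<1$ and $\lambda:=q/(1-q)^2$. Then
\begin{equation}\label{eq:hilbert}
\E\,\pi_m\big(\lambda\dist(G,V)^2\big)\ \ge\ (1-q)^{n+1}\sum_{\ell\ge0}N_\ell\,q^\ell .
\end{equation}
In particular, if $V=Z(P)$ for a nonzero $P\in\mathcal P_d$, then for every $\lambda>0$,
\begin{equation}\label{eq:hyper}
\E\,\pi_m\big(\lambda\dist(G,V)^2\big)\ \ge\ \exp\Big(-\frac{md}{\sqrt\lambda}\Big).
\end{equation}
\end{theorem}

The freedom to take $m$ large is what reaches the regime $d\delta\gg1$. Suppose that $\lambda\delta^2$ is a small multiple of $m$. The points within distance $\delta$ of $V$ then contribute $e^{-\Omega(m)}$ to the left side of \eqref{eq:hyper}, whereas the right side is $e^{-O(d\delta\sqrt m)}$. When $m$ is a large multiple of $(d\delta)^2$, the remaining points must make up the difference.

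It is a classical principle that high-order vanishing forces a function to be small on a whole neighbourhood. It appears in Lorentz's incomplete polynomials \cite{Lorentz}. Together with dimension counting, it also appears in the theory of partial Bergman kernels and their forbidden regions \cite{Berman,RS}. We apply this principle to the real Mehler kernel. Its geometric weights turn a loss of $md$ degrees into the factor $q^{md}$, regardless of the number of variables.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We deduce the result from Theorem~\ref{thm:hilbert}, which is proved in the next subsection.

\begin{proof}
Replacing $P$ by $x\mapsto P(a+\sigma x)$ and $\delta$ by $\delta/\sigma$, we may assume that $a=0$ and $\sigma=1$. We may also assume that $Z(P)$ is nonempty. Put
\[
\tau:=d\delta,\qquad S:=\PP\big(\dist(G,Z(P))\ge\delta\big).
\]
For $u>0$, apply \eqref{eq:hyper} with $\lambda=u/\delta^2$. Since $\pi_m$ is increasing and at most one,
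\begin{equation}\label{eq:S}
\exp\Big(-\frac{m\tau}{\sqrt u}\Big)\ \le\ S+(1-S)\,\pi_m(u).
\end{equation}

Suppose first that $\tau\le2/5$. With $m=1$ and $u=1/2$, inequality \eqref{eq:S} gives
\[
1-\sqrt2\,\tau\ \le\ 1-(1-S)e^{-1/2},
\]
so that $1-S\le\sqrt{2e}\,\tau\le2.34\,\tau$. The function $1-Q$ is concave on $[0,\infty)$, vanishes at zero, and satisfies $1-Q(2)\ge0.95$. Therefore
\[
1-Q(5\tau)\ \ge\ \frac{5\tau}{2}\cdot0.95\ \ge\ 2.34\,\tau\ \ge\ 1-S,
\]
as required.

Now suppose that $\tau>2/5$, and take $m=\lceil20\tau^2\rceil$ and $u=m/5$. Then
\[
\frac{m\tau}{\sqrt u}=\tau\sqrt{5m}\ \le\ \sqrt{100\tau^4+5\tau^2}\ \le\ 10\tau^2+\frac14 .
\]
The Chernoff bound for the Poisson distribution gives
\[
\pi_m(u)\ \le\ e^{-u}\Big(\frac{eu}{m}\Big)^m=e^{-m(\log5-4/5)}\ \le\ e^{-4m/5}\ \le\ e^{-16\tau^2}.
\]
Inserting both estimates in \eqref{eq:S} and using $6\tau^2\ge0.96$, we get
\[
S\ \ge\ e^{-10\tau^2}\big(e^{-1/4}-e^{-0.96}\big)\ \ge\ 0.39\,e^{-10\tau^2}.
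\]
On the other hand, the bound $Q(t)\le\sqrt{2/\pi}\,t^{-1}e^{-t^2/2}$ and $5\tau\ge2$ yield
\[
Q(5\tau)\ \le\ 0.4\,e^{-5\tau^2/2}e^{-10\tau^2}\ \le\ 0.4\,e^{-0.4}e^{-10\tau^2}\ \le\ 0.27\,e^{-10\tau^2}.
\]
Hence $S\ge Q(5\tau)$ in this case too.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hilbert}}

Fix $0<q<1$ and set
\[
\kappa:=\frac{q}{1-q^2},\qquad \rho:=\sqrt{\frac{1+q}{1-q}},
\]
so that $\kappa\rho^2=\lambda$. We use Mehler's formula: for all $x,y\in\R^n$,
\begin{align}
M(x,y)&:=\sum_\alpha q^{|\alpha|}h_\alpha(x)h_\alpha(y)\notag\\
&\phantom{:}=(1-q^2)^{-n/2}\exp\Big(\kappa\langle x,y\rangle-\frac{\kappa q}{2}\big(|x|^2+|y|^2\big)\Big).\label{eq:mehler}
\end{align}
On the diagonal the exponent is $q|x|^2/(1+q)$, and
\[
\frac{q}{1+q}-\frac12=-\frac{1}{2\rho^2},\qquad (1-q^2)^{-n/2}\rho^n=(1-q)^{-n}.
\]
Consequently, for every measurable $\psi\ge0$,
\begin{equation}\label{eq:diag}
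\int\psi(x)\,M(x,x)\,d\gamma(x)=(1-q)^{-n}\,\E\,\psi(\rho G).
\end{equation}

For a polynomial $f=\sum_\alpha\hat f_\alpha h_\alpha$ define
\[
\|f\|_q^2:=\sum_\alpha q^{-|\alpha|}\hat f_\alpha^2 .
\]
By Cauchy--Schwarz, $f(x)^2\le\|f\|_q^2M(x,x)$. The first lemma improves this near a zero of high order. It is a form of the standard pointwise estimate in Fock space, and we prove it in Appendix~\ref{app:lemma}.

\begin{lemma}\label{lem:zero}
If the polynomial $f$ vanishes to order $m$ at $p\in\R^n$, then for all $x\in\R^n$,
\[
f(x)^2\ \le\ \|f\|_q^2\;M(x,x)\;\pi_m\big(\kappa|x-p|^2\big).
\]
\end{lemma}

The second lemma bounds $\|f\|_q$ through an arbitrary orthonormal system of polynomials.

\begin{lemma}\label{lem:norm}
Let $f_1,\dots,f_L$ be orthonormal in $L^2(\gamma)$, with $f_i\in\mathcal P_{d_i}$. Then for all $c_1,\dots,c_L\in\R$,
\[
\Big\|\sum_{i=1}^Lc_if_i\Big\|_q^2\ \le\ \sum_{i=1}^Lq^{-d_i}c_i^2 .
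\]
\end{lemma}

\begin{proof}
Let $f=\sum_ic_if_i$, and let $\Pi_\ell$ be the orthogonal projection of $L^2(\gamma)$ onto the closed span of $\{h_\alpha:|\alpha|\ge\ell\}$. Since $\Pi_\ell f_i=0$ whenever $d_i<\ell$,
\[
\|\Pi_\ell f\|_{L^2(\gamma)}^2
=\Big\|\Pi_\ell\sum_{i:\,d_i\ge\ell}c_if_i\Big\|_{L^2(\gamma)}^2
\le\sum_{i:\,d_i\ge\ell}c_i^2 .
\]
Put $\omega_0=1$ and $\omega_\ell=q^{-\ell}-q^{-(\ell-1)}$ for $\ell\ge1$. These weights are positive, and $\sum_{\ell\le k}\omega_\ell=q^{-k}$. Therefore
\[
\|f\|_q^2=\sum_{\ell\ge0}\omega_\ell\|\Pi_\ell f\|_{L^2(\gamma)}^2
\le\sum_{\ell\ge0}\omega_\ell\sum_{i:\,d_i\ge\ell}c_i^2
=\sum_{i=1}^Lq^{-d_i}c_i^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
Let $W:=\rho V$. Dilations preserve degrees and orders of vanishing, so $\dim(I_m(W)\cap\mathcal P_\ell)=N_\ell$. If every $N_\ell$ is zero, \eqref{eq:hilbert} is trivial. Otherwise, Gram--Schmidt gives polynomials $f_1,f_2,\dots$, orthonormal in $L^2(\gamma)$, such that the first $N_\ell$ of them span $I_m(W)\cap\mathcal P_\ell$ for every $\ell$. With $N_{-1}:=0$, set $d_i:=\ell$ for $N_{\ell-1}<i\le N_\ell$. Then $f_i\in\mathcal P_{d_i}$. As $N_\ell$ grows at most polynomially in $\ell$,
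\begin{equation}\label{eq:count}
\sum_iq^{d_i}=\sum_{\ell\ge0}(N_\ell-N_{\ell-1})q^\ell=(1-q)\sum_{\ell\ge0}N_\ell q^\ell .
\end{equation}

For finite $L$ define
\[
A_L(x):=\sum_{i=1}^Lq^{d_i}f_i(x)^2 .
\]
We claim that for all $x\in\R^n$,
\begin{equation}\label{eq:point}
A_L(x)\ \le\ M(x,x)\,\pi_m\big(\kappa\dist(x,W)^2\big).
\end{equation}
Fix $x$, let $p$ be a point of $W$ nearest to $x$, and consider the polynomial
\[
f:=\sum_{i=1}^Lq^{d_i}f_i(x)\,f_i .
\]
It satisfies $f(x)=A_L(x)$, and Lemma~\ref{lem:norm} gives $\|f\|_q^2\le A_L(x)$. It lies in $I_m(W)$, so it vanishes to order $m$ at $p$. By Lemma~\ref{lem:zero},
\[
A_L(x)^2\ \le\ A_L(x)\,M(x,x)\,\pi_m\big(\kappa|x-p|^2\big),
\]
which proves \eqref{eq:point}.

We integrate \eqref{eq:point} against $\gamma$. On the left we use that each $f_i$ has norm one. On the right we use \eqref{eq:diag} and the identity $\kappa\dist(\rho G,W)^2=\lambda\dist(G,V)^2$. This gives
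\[
\sum_{i=1}^Lq^{d_i}\ \le\ (1-q)^{-n}\,\E\,\pi_m\big(\lambda\dist(G,V)^2\big).
\]
Letting $L\to\infty$ and using \eqref{eq:count} proves \eqref{eq:hilbert}.

Now let $V=Z(P)$ with $0\ne P\in\mathcal P_d$. Multiplication by $P^m$ is an injective linear map from $\mathcal P_j$ into $I_m(V)\cap\mathcal P_{j+md}$. Hence $N_{j+md}\ge\binom{n+j}{n}$, and the right side of \eqref{eq:hilbert} is at least
\[
(1-q)^{n+1}\,q^{md}\sum_{j\ge0}\binom{n+j}{n}q^j=q^{md}.
\]
Every $\lambda>0$ equals $q/(1-q)^2$ for some $q=e^{-\beta}$ with $\beta>0$, and then $\lambda^{-1/2}=2\sinh(\beta/2)\ge\beta$. Thus $q^{md}\ge\exp(-md/\sqrt\lambda)$, which is \eqref{eq:hyper}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:zero}}\label{app:lemma}

\begin{proof}
If $x=p$, both sides vanish. Otherwise put $u:=\kappa|x-p|^2>0$ and $y_t:=p+t(x-p)$ for $t\in\R$. Since
\[
\langle y_s,y_t\rangle=|p|^2+(s+t)\langle p,x-p\rangle+st\,|x-p|^2,
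\]
formula \eqref{eq:mehler} takes the form
\begin{equation}\label{eq:line}
M(y_s,y_t)=w(s)\,w(t)\,e^{ust},
\end{equation}
where $w$ is the smooth positive function
\[
w(t):=(1-q^2)^{-n/4}\exp\Big(\frac\kappa2|p|^2+\kappa t\langle p,x-p\rangle-\frac{\kappa q}{2}|y_t|^2\Big).
\]
Define the square-summable sequences
\[
\Phi(t):=\Big(\frac{q^{|\alpha|/2}h_\alpha(y_t)}{w(t)}\Big)_{\alpha\in\mathbb N_0^n},
\qquad
\Psi(t):=\Big(\frac{u^{j/2}t^j}{\sqrt{j!}}\Big)_{j\ge0}.
\]
By \eqref{eq:line}, $\langle\Phi(s),\Phi(t)\rangle=e^{ust}=\langle\Psi(s),\Psi(t)\rangle$. Hence $\Phi(t)\mapsto\Psi(t)$ extends to a linear isometry $J$ on the closed span $H$ of $\{\Phi(t):t\in\R\}$.

The sequence $b:=(q^{-|\alpha|/2}\hat f_\alpha)_\alpha$ has norm $\|f\|_q$, and $\langle b,\Phi(t)\rangle=f(y_t)/w(t)$. Let $c$ be the image under $J$ of the orthogonal projection of $b$ onto $H$. Then $\sum_jc_j^2\le\|f\|_q^2$, and for all $t\in\R$,
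\[
\frac{f(y_t)}{w(t)}=\langle c,\Psi(t)\rangle=\sum_{j\ge0}c_j\frac{u^{j/2}}{\sqrt{j!}}\,t^j .
\]
The left side is $O(|t|^m)$ as $t\to0$, so $c_j=0$ for $j<m$. Taking $t=1$ and applying Cauchy--Schwarz,
\[
f(x)^2\ \le\ \|f\|_q^2\,w(1)^2\sum_{j\ge m}\frac{u^j}{j!}=\|f\|_q^2\,w(1)^2e^u\,\pi_m(u).
\]
Finally, $w(1)^2e^u=M(x,x)$ by \eqref{eq:line}.
\end{proof}

\section{Proof of Theorem \ref{thm:sphere}}

\begin{proof}
We show that $C=1000$ works, without trying to optimize it.

We first pass to a cone. The polynomial $P(x)P(-x)$ is even, so it equals $\sum_{j=0}^dF_j(x)$ with $F_j$ homogeneous of degree $2j$. The polynomial
\[
F(x):=\sum_{j=0}^d|x|^{2(d-j)}F_j(x)
\]
is homogeneous of degree $2d$ and agrees with $P(x)P(-x)$ on $S^{n-1}$. It is nonzero, because a product of two nonzero real-analytic functions on the connected manifold $S^{n-1}$ is nonzero. As $Z(F)\supset Z(P)\cap S^{n-1}$, it suffices to prove the bound for $Y:=\dist(U,Z(F))$.

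Write $G=RU$, where $R=|G|$ is independent of $U$. Since $Z(F)$ is a cone, $\dist(G,Z(F))=RY$. Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:RY}
\PP(RY\ge t)\ \ge\ Q(10dt)\qquad\text{for all }t>0 .
\end{equation}
Put $s:=d\delta\sqrt n$ and $v:=Cd\delta$, so that $v\sqrt n=Cs$. We may assume that $v\le1$, since otherwise $\PP(|U_1|\ge v)=0$.

Suppose that $s\le1/414$. Markov's inequality gives $\PP(R^2\le2n)\ge1/2$. By independence, \eqref{eq:RY} and the bound $1-Q(t)\le t\sqrt{2/\pi}$,
\[
\PP(Y<\delta)\ \le\ 2\,\PP\big(RY<\delta\sqrt{2n}\big)\ \le\ 2\big(1-Q(10\sqrt2\,s)\big)\ \le\ 23s .
\]
The variable $T:=\sum_{i\ge2}G_i^2$ satisfies $\E T=n-1\ge n/2$ and $\E T^2\le3(\E T)^2$. The Paley--Zygmund inequality therefore gives $\PP(T\ge n/4)\ge1/12$. Using the concavity of $1-Q$ and $1-Q(1)\ge2/3$, we obtain
\[
\PP(|U_1|<v)\ \ge\ \PP\Big(|G_1|<\frac{Cs}{2}\Big)\,\PP\Big(T\ge\frac n4\Big)\ \ge\ \frac1{18}\min\Big(1,\frac{Cs}{2}\Big)\ \ge\ 23s .
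\]
This proves the claim for $s\le1/414$.

Suppose that $s>1/414$. The Chernoff bound for the chi-square distribution gives
\[
\PP(R^2>5n)\ \le\ (5e^{-4})^{n/2}\ \le\ e^{-n/2}\ \le\ e^{-C^2s^2/2},
\]
where the last step uses $v\le1$. Moreover, $Q(t)\ge\sqrt{2/\pi}\,e^{-(t+1)^2/2}\ge e^{-t^2}/4$ for $t\ge0$. Hence \eqref{eq:RY} yields
\[
\PP(Y\ge\delta)\ \ge\ \PP\big(RY\ge\delta\sqrt{5n}\big)-\PP(R^2>5n)\ \ge\ \frac14e^{-500s^2}-e^{-C^2s^2/2}.
\]
Since $(C^2/2-500)s^2\ge2.9\ge\log12$, the right side is at least $2e^{-C^2s^2/2}=2e^{-nv^2/2}$. The standard estimate for spherical caps \cite[Lemma 2.2]{Ball97} gives $\PP(|U_1|\ge v)\le2e^{-nv^2/2}$, which completes the proof.
\end{proof}

\end{document}
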